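# A short proof of the Fourier isomorphism theorem for thick distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Vindas and Yang showed that the Fourier transform induces a topological isomorphism from the space $\mathcal S_*$ of thick test functions onto a space $\mathcal W$ of smooth functions with a logarithmic expansion at infinity, and hence between their duals. We derive this theorem from one exact formula, obtained by differentiating a truncated Fourier transform with respect to the truncation radius. The same formula treats the transform and its inverse, and it explains the orthogonality conditions in the definition of $\mathcal W$.

## 1. Introduction

A thick test function [YE] is smooth off the origin, behaves like a Schwartz function at infinity, and has an expansion $\sum_{j\ge m}a_j(w)r^j$ in polar coordinates at the origin. The main theorem of Estrada, Vindas and Yang [EVY, Theorems 4.2, 4.6 and 6.1] identifies the Fourier transforms of these functions, topology included. It then extends the Fourier transform to thick distributions by duality.

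**Known approaches.**

1. The proof in [EVY] transforms $r^\lambda Y_k(w)$ for each spherical harmonic $Y_k$, using the Funk–Hecke formula. It takes finite parts at the poles of the resulting Gamma quotients and inverts the operators they define on the sphere. For the passage from single terms to expansions it refers to distributional asymptotic analysis.
2. The underlying correspondence of expansions is the classical one between kernels and symbols of pseudodifferential operators [Se, Kr]; see [En, §4] for a concise account. This route needs no special functions. It uses the extension and Fourier theory of homogeneous distributions, including the exceptional integer degrees [Hö, §§3.2, 7.1], and a remainder estimate in each direction.
3. One can first prove mapping theorems between conormal and symbol spaces, and then detect expansions with products of shifted Euler operators. See [Hi, Corollary 2.26] for this argument in one variable. To obtain the theorem of [EVY] this way, one must also determine exactly which logarithms occur.

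**What is new.** The theorem is that of [EVY]; the contribution here is the proof. Its only analytic lemma is an identity for the whole Fourier transform (Lemma 1), proved for both directions at once. No term of an expansion is transformed separately. The proof therefore needs no special functions, no extension theory of homogeneous distributions, no symbol mapping theorems, and no characterization of expansions by Euler operators. The orthogonality conditions follow from Fourier inversion.

We use only Taylor's formula, the basic facts about tempered distributions, and standard functional analysis, chiefly the closed graph theorem. We do not rederive the explicit Gamma-function formulas of [EVY], which are not part of the theorem.

**Credit for the ingredients.** Integrating over dilations of a family of Schwartz functions is the continuous Littlewood–Paley decomposition. Debord and Skandalis [DS] use such integrals to represent classical pseudodifferential operators. Splitting a two-scale integral and subtracting a Taylor polynomial is familiar from the singular asymptotics lemma [BS, GG] and from [Le, Lemma 5.2]. The residues (2) below are the classical obstructions to homogeneous extension [Hö, §3.2]. None of these results is assumed.

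## 2. The spaces and the theorem

Let $n\ge1$, let $\mathbb S$ be the unit sphere of $\mathbb R^n$, and write $x=rw$ and $u=sv$ in polar coordinates. We use
$$\mathcal Ff(u)=\hat f(u)=\int f(x)e^{ix\cdot u}\,dx,$$
so that $\mathcal F^2=(2\pi)^nR$, where $Rf(x)=f(-x)$. Duals carry the strong topology.

Let $\mathcal P$ be the space of polynomials. Let $\mathcal P_j\subset L^2(\mathbb S)$ consist of the restrictions of the homogeneous polynomials of degree $j$. Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$.

Let $\epsilon=1$ stand for the origin and $\epsilon=-1$ for infinity. A function $f$ on $\mathbb R^n\setminus0$ is *classical of degree* $m\in\mathbb Z$ at that point if
$$f(rw)=r^m\,b(r^\epsilon,w),\qquad b\in C^\infty([0,\infty)\times\mathbb S).\tag{1}$$
The Taylor series of $b$ gives an expansion $f\sim\sum a_j(w)r^j$ over $j=m,m+\epsilon,m+2\epsilon,\dots$. Put $a_j=0$ for all other $j$. The *residues* of $f$ at that point are
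$$c_\alpha(f)=\int_{\mathbb S}w^\alpha\,a_{-n-|\alpha|}(w)\,d\sigma(w),\qquad\alpha\in\mathbb N_0^n.\tag{2}$$

For each integer $q\ge-1$ we define four Fréchet spaces.

- $\mathcal S_*^q$ consists of the functions $\phi$ that are classical of degree $-n-q$ at $0$ and satisfy $(1-\chi)\phi\in\mathcal S$. Its seminorms are the $C^\infty$ seminorms of $b$ and the Schwartz seminorms of $(1-\chi)\phi$.
- $\mathcal V^q$ consists of the $\Phi\in C^\infty(\mathbb R^n)$ such that $\Phi-P\log s$ is classical of degree $q$ at infinity for some polynomial $P$ of degree at most $q$. This $P$ is unique, and it is zero if $q=-1$. We write $A_j$ and $c_\alpha(\Phi)$ for the coefficients and residues of $\Phi-P\log s$. The seminorms are the $C^\infty$ seminorms of $\Phi$, $P$ and $b$.
- $\mathcal W_{\rm pre}^q$ is the closed subspace of $\mathcal V^q$ on which all residues vanish. Equivalently, $A_{-n-j}\perp\mathcal P_j$ for all $j\ge0$.
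- $\mathcal W^q$ is the closed subspace of $\mathcal W^q_{\rm pre}$ on which also $A_j\perp\mathcal P_j$ for all $j\ge0$.

Each of these contains $\mathcal S$. Dropping the index $q$ denotes the locally convex inductive limit over $q$. Section 5 checks that $\mathcal S_*$, $\mathcal W_{\rm pre}$ and $\mathcal W$ are exactly the spaces of [EVY].

Projecting $A_0,\dots,A_q$ orthogonally onto $\mathcal P_0,\dots,\mathcal P_q$ splits off a polynomial of degree at most $q$, continuously in $\Phi$. Hence
$$\mathcal W_{\rm pre}=\mathcal W\oplus\mathcal P$$
topologically, where $\mathcal P$ has its finest locally convex topology. Let $\pi$ be the projection onto $\mathcal W$.

The Hadamard finite part of $\phi\in\mathcal S_*^q$ is given by
$$\langle\operatorname{Pf}\phi,\varphi\rangle=\int_{|x|>1}\phi\varphi\,dx+\mathrm{F.p.}\!\int_0^1\frac{g(r)}{r^{q+1}}\,dr,\qquad g(r)=\int_{\mathbb S}b(r,w)\varphi(rw)\,d\sigma(w).$$
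By Taylor's formula the finite part integral is $O(\|g\|_{C^{q+1}[0,1]})$. So $\operatorname{Pf}:\mathcal S_*\to\mathcal S'$ is a continuous extension operator.

Let $\mathcal S_{*,\rm reg}$ be the space of tempered distributions whose restriction to $\mathbb R^n\setminus0$ lies in $\mathcal S_*$. Then
$$\mathcal S_{*,\rm reg}=\operatorname{Pf}\mathcal S_*\oplus\mathcal D'_0,$$
where $\mathcal D_0'\subset\mathcal S'$ is the subspace of distributions supported at $0$. We give it the topology of $\mathcal S_*\oplus\mathcal D_0'$.

Finally, write $\Pi$ for the restriction maps $\mathcal S_*'\to\mathcal S'$ and $\mathcal W'\to\mathcal S'$, and put
$$T\Phi=\hat\Phi\big|_{\mathbb R^n\setminus0}.$$

**Theorem** (Estrada–Vindas–Yang).

**(a)** *The map $\mathcal F:\mathcal S_{*,\rm reg}\to\mathcal W_{\rm pre}$ is a topological isomorphism.*

**(b)** *The maps*
$$\mathcal F_{*,\rm t}=\pi\mathcal F\operatorname{Pf}:\mathcal S_*\to\mathcal W,\qquad \mathcal F^*_{\rm t}=(2\pi)^nR\,\mathcal F_{*,\rm t}^{-1}:\mathcal W\to\mathcal S_*$$
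*are topological isomorphisms.*

**(c)** *The transposes*
$$\mathcal F_*=(\mathcal F^*_{\rm t})':\mathcal S_*'\to\mathcal W',\qquad \mathcal F^*=(\mathcal F_{*,\rm t})':\mathcal W'\to\mathcal S_*'$$
*are topological isomorphisms. Their composition in either order is $(2\pi)^nR$. Both maps $\Pi$ are onto, and*
$$\Pi\mathcal F_*=\mathcal F\Pi,\qquad \Pi\mathcal F^*=\mathcal F\Pi.$$

The proof also shows that $\mathcal F^*_{\rm t}=T$ and that $T\mathcal W^q=\mathcal S_*^q$ for each $q$.

## 3. One formula for both directions

**Lemma 1.** *Let $\epsilon=\pm1$. Let $f\in\mathcal S'$ be given off the origin by (1), with $b$ of compact support, and put $\kappa=m+n$. Then $\hat f$ is smooth off the origin, and for every sufficiently large $N$,*
$$\hat f(sv)=Q_N(sv)-L_N(sv)\log s+s^{-\kappa}h_N(s^{-\epsilon},v),\qquad L_N(u)=\sum_{|\alpha|<N}c_\alpha(f)\frac{(iu)^\alpha}{\alpha!}.\tag{3}$$
*Here $Q_N$ is a polynomial. The function $h_N$ on $[0,\infty)\times\mathbb S$ is $C^\infty$ if $\epsilon=1$, and $C^{N+\kappa-1}$ if $\epsilon=-1$.*

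*If $f$ vanishes near the origin, then moreover $(1-\chi)\hat f\in\mathcal S$.*

**Proof.** *Step 1: differentiate in the truncation radius.* For $\lambda>0$ put
$$F(\lambda,u)=\langle f,\chi(x/\lambda)e^{ix\cdot u}\rangle .$$
We have $\lambda\partial_\lambda[\chi(x/\lambda)]=\psi(x/\lambda)$, where $\psi(y)=-y\cdot\nabla\chi(y)$ is supported in an annulus. The substitution $x=\lambda y$ gives
$$\lambda\partial_\lambda F(\lambda,u)=\lambda^\kappa G(\lambda^\epsilon,\lambda u),\qquad G(t,\eta)=\int\psi(y)|y|^m\,b\Big(t|y|^\epsilon,\frac y{|y|}\Big)e^{iy\cdot\eta}\,dy.\tag{4}$$
The amplitude in this integral is smooth and compactly supported in $(t,y)\in[0,\infty)\times\mathbb R^n$. So $G$ is smooth, and each of its derivatives decreases rapidly in $\eta$, uniformly in $t\ge0$.

As $\lambda\to\infty$, $F(\lambda,\cdot)\to\hat f$ in $\mathcal S'$. Hence for every $\mu>0$,
$$\hat f(u)=F(\mu,u)+\int_\mu^\infty\lambda^{\kappa-1}G(\lambda^\epsilon,\lambda u)\,d\lambda\qquad(u\ne0).\tag{5}$$
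The integral and all its $u$-derivatives converge locally uniformly on $\mathbb R^n\setminus0$, and they are $O(|u|^{-K})$ for every large $K$. Thus $\hat f$ is smooth off the origin, and (5) holds pointwise. If $f$ vanishes near $0$, then $F(\mu,\cdot)=0$ for small $\mu$, which proves the last assertion.

*Step 2: integrate from radius zero.* Let $J$ take the Taylor polynomial of degree $N-1$ at $0$ in the second variable of $F$ or $G$. Then $(F-JF)(\lambda,u)$ is the value of $f$ on the test function
$$\chi(x/\lambda)\Big(e^{ix\cdot u}-\sum_{k<N}\frac{(ix\cdot u)^k}{k!}\Big).$$
Its $x$-derivatives of order $l\le N$ are $O(\lambda^{N-l})$ as $\lambda\to0$. Take $N$ larger than $-\kappa$ and than the order of $f$ near $0$. Then $(F-JF)(\lambda,u)\to0$ as $\lambda\to0$. Since $J$ commutes with $\partial_\lambda$ and with dilations, (4) gives
$$F(\mu,u)=JF(\mu,u)+\int_0^\mu\lambda^{\kappa-1}(G-JG)(\lambda^\epsilon,\lambda u)\,d\lambda .$$

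Insert this in (5), write $u=sv$, choose $\mu=1/s$, and substitute $\lambda=\tau/s$. With $t=s^{-\epsilon}$ we obtain
$$\hat f(sv)=JF(1/s,sv)+s^{-\kappa}\left[\int_0^1\tau^{\kappa-1}(G-JG)(t\tau^\epsilon,\tau v)\,d\tau+\int_1^\infty\tau^{\kappa-1}G(t\tau^\epsilon,\tau v)\,d\tau\right].\tag{6}$$

Differentiate the integrands $k$ times in $t$ and any number of times in $v$. Uniformly in $t\ge0$ and $v\in\mathbb S$, the second still decreases rapidly in $\tau$. By Taylor's formula the first is uniformly $O(\tau^{N+\kappa+\epsilon k-1})$. This is integrable for all $k$ if $\epsilon=1$, and for $k\le N+\kappa-1$ if $\epsilon=-1$. So the bracket has the regularity claimed for $h_N$.

*Step 3: the Taylor polynomial.* We have
$$JF(\lambda,u)=\sum_{|\alpha|<N}M_\alpha(\lambda)\frac{(iu)^\alpha}{\alpha!},\qquad M_\alpha(\lambda)=\langle f,x^\alpha\chi(x/\lambda)\rangle .$$
As in (4),
$$\lambda M_\alpha'(\lambda)=\lambda^{n+|\alpha|}\int\psi(y)y^\alpha f(\lambda y)\,dy=\lambda^{\kappa+|\alpha|}g_\alpha(\lambda^\epsilon),\qquad g_\alpha\in C^\infty[0,\infty).$$
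The coefficient of $\lambda^0$ in the expansion of this function is
$$\int\psi(y)\,y^\alpha|y|^{-n-|\alpha|}a_{-n-|\alpha|}(y/|y|)\,dy=c_\alpha(f),$$
because $\int_0^\infty\psi(rw)\,dr/r=\chi(0)=1$. Taking a primitive gives
$$M_\alpha(\lambda)=C_\alpha+c_\alpha(f)\log\lambda+\lambda^{\kappa+|\alpha|}\tilde g_\alpha(\lambda^\epsilon),\qquad \tilde g_\alpha\in C^\infty[0,\infty).$$
To check this, use the variable $t=\lambda^\epsilon$ and integrate the finitely many nonpositive powers of $t$ directly. What remains has the form $t^pg(t)$, with $g$ smooth and $p=\max\{1,\epsilon(\kappa+|\alpha|)\}$. A primitive of it with respect to $dt/t$ is $t^p\int_0^1\tau^{p-1}g(t\tau)\,d\tau$.

Setting $\lambda=1/s$, we find
$$JF(1/s,sv)=\sum_{|\alpha|<N}C_\alpha\frac{(isv)^\alpha}{\alpha!}-L_N(sv)\log s+s^{-\kappa}\sum_{|\alpha|<N}\tilde g_\alpha(s^{-\epsilon})\frac{(iv)^\alpha}{\alpha!}.$$
Together with (6), this is (3). ∎

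## 4. Proof of the theorem

We apply Lemma 1 once with each sign.

**Proposition 2.** Let $q\ge-1$.

**(i)** If $f\in\mathcal S'$ restricts to an element of $\mathcal S_*^q$, then $\hat f\in\mathcal V^q+\mathcal P$.

**(ii)** Let $\Phi\in\mathcal V^q$. If all residues of $\Phi$ vanish, then $T\Phi\in\mathcal S_*^q$. Otherwise $T\Phi\notin\mathcal S_*$.

**Proof.** (i) Since $(1-\chi)f\in\mathcal S$, we may replace $f$ by $\chi f$. Then $f$ has compact support, so $\hat f$ is smooth. Apply (3) with $\epsilon=1$ and $\kappa=-q$. We have $\deg L_N\le q$, because $a_j=0$ for $j<-n-q$. Thus $\hat f-Q_N\in\mathcal V^q$.

(ii) Suppose first that $P=0$. Since $\chi\Phi\in\mathcal S$, we may replace $\Phi$ by $(1-\chi)\Phi$. Apply Lemma 1 with $\epsilon=-1$ and $\kappa=n+q\ge0$. It gives $(1-\chi)\hat\Phi\in\mathcal S$. It also gives, for every integer $k\ge\kappa$ and all large $N$,
$$r^k\hat\Phi(rw)+r^kL_N(rw)\log r\ \in\ C^{N+\kappa-1}([0,\infty)\times\mathbb S).\tag{7}$$
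If all residues vanish, then $L_N=0$. As $N$ is arbitrary, $r^\kappa\hat\Phi(rw)$ is smooth up to $r=0$, and so $T\Phi\in\mathcal S_*^q$.

Otherwise let $l$ be the least $|\alpha|$ with $c_\alpha(\Phi)\neq0$, and take $N>k+l+1$. Choose $w$ at which the part of $L_N$ of degree $l$ is nonzero. The $(k+l)$-th derivative of $r^kL_N(rw)\log r$ is unbounded as $r\to0$. By (7), so is that of $r^k\hat\Phi(rw)$. This holds for every $k\ge\kappa$, so $T\Phi\notin\mathcal S_*$.

For general $P$, put $\ell=(1-\chi)\log|u|$. Then $\Phi-P\ell$ has no logarithmic term and has the same residues as $\Phi$. So it suffices to show that $T(P\ell)\in\mathcal S_*^q$.

For large $|u|$ we have $\partial_j\ell=u_j/|u|^2$. Thus $\partial_j\ell\in\mathcal V^{-1}$, and its residues vanish: the only candidate, when $n=1$, is the integral of an odd function. By the case already proved, $T(\partial_j\ell)\in\mathcal S_*^{-1}$. Multiplication by $x_j/|x|^2$ and differentiation each raise the index by one. Therefore
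$$T\ell=i\sum_j\frac{x_j}{|x|^2}\,T(\partial_j\ell)\in\mathcal S_*^0,\qquad T(P\ell)=P(-i\partial)\,T\ell\in\mathcal S_*^q.\qquad∎$$

**Bijectivity in (a).** Let $f\in\mathcal S'$ restrict to $\phi\in\mathcal S_*^q$. By (i), $\hat f\in\mathcal V^q+\mathcal P$. By Fourier inversion, $T\hat f=(2\pi)^nR\phi\in\mathcal S_*$. So (ii) forces the residues of $\hat f$ to vanish, and
$$\hat f\in\mathcal W^q\oplus\mathcal P.\tag{8}$$
Conversely, if $\Phi\in\mathcal W_{\rm pre}$, then $\mathcal F^{-1}\Phi=(2\pi)^{-n}R\hat\Phi$ lies in $\mathcal S_{*,\rm reg}$ by (ii).

**Proof of (b).** The kernel of $T$ is $\mathcal F^{-1}\mathcal D_0'=\mathcal P$. So, by (ii), $T$ maps $\mathcal W^q$ injectively into $\mathcal S_*^q$. By (8), $\mathcal F_{*,\rm t}$ maps $\mathcal S_*^q$ into $\mathcal W^q$, and
$$T\mathcal F_{*,\rm t}=T\mathcal F\operatorname{Pf}=(2\pi)^nR.\tag{9}$$
Hence $T:\mathcal W^q\to\mathcal S_*^q$ is bijective, so is $\mathcal F_{*,\rm t}$, and $\mathcal F^*_{\rm t}=T$.

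The graph of $T$ is closed. Indeed, convergence in $\mathcal W^q$ implies convergence in $\mathcal S'$, and convergence in $\mathcal S_*^q$ implies convergence in $\mathcal D'(\mathbb R^n\setminus0)$. By the closed graph theorem, $T$ and $T^{-1}$ are continuous for each $q$. They are therefore continuous on the inductive limits.

**Proof of (c).** The transpose of a topological isomorphism is a topological isomorphism, for the strong and also for the weak topologies. The inversion formulas follow from (9) and $RT=TR$. Both $\mathcal F_{*,\rm t}$ and $T$ agree with $\mathcal F$ on $\mathcal S$. Transposing this gives the two identities for $\Pi$.

Each space in the chain $\mathcal S\subset\mathcal W^{-1}\subset\mathcal W^0\subset\cdots$ is a closed subspace of the next, defined by the vanishing of coefficients. Its topology is the induced one by the open mapping theorem. So the inductive limit is strict, and $\mathcal S$ is a topological subspace of $\mathcal W$. By the Hahn–Banach theorem, $\Pi:\mathcal W'\to\mathcal S'$ is onto. The other map $\Pi$ is onto because $\Pi\mathcal F^*=\mathcal F\Pi$.

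**The topology in (a).** We first recall why $\mathcal S'$ induces the finest locally convex topology on $\mathcal D_0'$. Given numbers $K_\alpha>0$, choose $\lambda_\alpha\in(0,1]$ so that $K_\alpha x^\alpha\chi(x/\lambda_\alpha)$ has $C^{|\alpha|-1}$ norm at most $1$ whenever $\alpha\ne0$. These functions form a bounded subset of $\mathcal S$. Hence
$$\sum e_\alpha\partial^\alpha\delta\longmapsto\sup_\alpha K_\alpha\,\alpha!\,|e_\alpha|$$
is a continuous seminorm. Every seminorm on $\mathcal D_0'$ is dominated by one of these.

Applying $\mathcal F$, we see that $\mathcal S'$ and $\mathcal W_{\rm pre}$ induce the same topology on $\mathcal P$, and that $\mathcal F:\mathcal D_0'\to\mathcal P$ is a topological isomorphism. As a map $\mathcal S_*\oplus\mathcal D_0'\to\mathcal W\oplus\mathcal P$, the Fourier transform is
$$(\phi,e)\longmapsto(\mathcal F_{*,\rm t}\phi,\ \hat e+B\phi),\qquad B=\mathcal F\operatorname{Pf}-\mathcal F_{*,\rm t}.$$
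The map $B$ is continuous into $\mathcal S'$, hence into $\mathcal P$. A continuous triangular map whose diagonal entries are topological isomorphisms is a topological isomorphism. This completes the proof of the theorem. ∎

## 5. Agreement with the original definitions

This section only translates between our definitions and those of [EVY].

**Strong expansions.** In [EVY] expansions are required to be *strong*, that is, differentiable term by term. Put $t=r^\epsilon$ and $b(t,w)=r^{-m}f(rw)$. In these coordinates the requirement reads
$$\partial_t^kD\Big(b-\sum_{l<K}a_{m+\epsilon l}\,t^l\Big)=O(t^{K-k})\qquad(t\to0)$$
for all $k$, $K$ and all differential operators $D$ on $\mathbb S$. If $b$ is smooth up to $t=0$, this is Taylor's formula. Conversely, taking $K=k+1$ shows that every derivative of $b$ extends continuously to $t=0$. So having a strong expansion is equivalent to (1).

**Topologies.** In [YE, EVY] the Fréchet spaces in the inductive limits are topologized by the constants in the remainder estimates. By the closed graph theorem, a space of functions has at most one Fréchet topology finer than pointwise convergence. The choice of seminorms is therefore immaterial.

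In [EVY], $\mathcal S_*$ is presented as a quotient of $\mathcal D_*\times\mathcal S$ under addition, where $\mathcal D_*$ consists of the thick test functions of bounded support. For our topology, addition is continuous and has the continuous right inverse $\phi\mapsto(\chi\phi,(1-\chi)\phi)$. So our topology is that quotient topology.

**Conditions on the coefficients.** For $j\ge0$, the spaces called $\mathcal D_j$ and $\mathcal D_{-n-j}$ in [EVY] are both the orthogonal complement $\mathcal P_j^\perp$ in $C^\infty(\mathbb S)$. So our $\mathcal W$ is the space described explicitly in [EVY, Definition 4.5]. Its dual is written $\mathcal W'(\mathbb R^n_{\rm c})$ there.

In [EVY, Definition 4.1], the condition on $\mathcal W_{\rm pre}$ is phrased as $A_{-n-j}\in\mathcal K_{-n-j}(C^\infty(\mathbb S))$. Here $\mathcal K_{-n-j}$ is determined by
$$\mathcal F\big(r^ja(w)\big)=s^{-n-j}(\mathcal K_{-n-j}a)(v)\qquad(s>0).$$
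That paper identifies the range of $\mathcal K_{-n-j}$ with $\mathcal P_j^\perp$ by means of its Gamma-function formulas. To avoid relying on them, we deduce this equality from the results above.

Let $H=r^ja(w)$ with $a$ smooth. By Lemma 1, the transform of $(1-\chi)H$ is smooth off the origin and rapidly decreasing at infinity. Hence the expansion of $\widehat{\chi H}$ consists of the single term $s^{-n-j}\mathcal K_{-n-j}a$. By (8), $\mathcal K_{-n-j}a\perp\mathcal P_j$.

Conversely, let $A\in\mathcal P_j^\perp$ and $\Phi=(1-\chi)s^{-n-j}A(v)$. Then $\phi=\mathcal F^{-1}\Phi$ is an $L^2$ function, and it lies in $\mathcal S_*$ by Proposition 2. Apply (3) with $\epsilon=-1$, $\kappa=-j$ and $L_N=0$. It gives a polynomial $Q$ of degree less than $j$ such that $\phi-Q=O(r^j)$ near $0$. The same bound clearly holds at infinity. By dominated convergence,
$$\lambda^{-j}(\phi-Q)(\lambda x)\longrightarrow r^ja_j(w)\quad\text{in }\mathcal S'\text{ as }\lambda\to0,$$
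where $a_j$ is the coefficient of $r^j$ in the expansion of $\phi$. Off the origin, the transform of the left side is $\lambda^{-n-j}\Phi(u/\lambda)$, which tends to $s^{-n-j}A(v)$. Thus $A=\mathcal K_{-n-j}a_j$, and the two definitions agree.
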